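\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large jumps of CB processes in L\'evy environments]
{Large jumps and local convergence of continuous-state branching processes in L\'evy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Li found the local limit of a critical or subcritical continuous-state branching process conditioned to have a large jump.
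We solve this problem for all critical or subcritical processes with finite mean in a L\'evy environment.
Their size-biased limits persist when the mean does not grow.
When it grows, the limit is a Doob transform by a concave function of index less than one,
and we find the exact tail of the maximal jump without any $x\log x$ condition.
We give a necessary and sufficient condition for the limit to exist, which can fail only in arithmetic environments.
The conditionings of large width and of large total mass are also considered.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X=(X_t)$ be a continuous-state branching process (CB process) with filtration $(\cF_t)$ and mean $\bE_x[X_t]=xe^{-\alpha t}$, where $\alpha\geq0$.
Suppose that its L\'evy measure $\pi$ has unbounded support, and write $\Delta$ for its maximal jump.
He and Li \cite[Theorems 4.2 and 4.4]{HL14} proved that, for bounded $\cF_t$-measurable $F$ and $\lambda>0$,
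\begin{equation}\label{HL}
\lim_{r\to\infty}\bE_x[Fe^{-\lambda X_t}\,|\,\Delta>r]=\frac1x\bE_x[X_tFe^{-\lambda X_t}].
\end{equation}
If $\alpha=0$, one may take $\lambda=0$, and the limit is the size-biased process.
If $\alpha>0$, the limit is sent to infinity at rate $\alpha$.

He \cite{H22} later extended the critical case to L\'evy trees and to general monotone functionals.
Abraham, Delmas and Nassif \cite{ADN22} treated critical and subcritical L\'evy trees, both in the \emph{tail version} $\{\Delta>r\}$
and in the \emph{density version} $\{\Delta=r\}$. In the critical case their density version requires a condition on the atoms of $\pi$.
Abraham and Delmas \cite{AD26} coupled the conditioned tree with its limit.
In these results on the maximal jump the limit is always obtained by weighting with $X_t$.
This reflects the branching property, which makes $\bP_x[\Delta>r]$ asymptotically linear in $x$.

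In a random environment the subpopulations are no longer independent, and this linearity can fail.
We work with the CB processes in L\'evy environments of \cite{HLX18,PP18}.
They are specified by a critical branching mechanism $\Phi$, with L\'evy measure $\pi$, and a L\'evy process $\xi$ such that $\bE_x[X_t|\xi]=xe^{\xi_t}$.
Now $\Delta$ denotes the largest jump due to reproduction. The setting of (\ref{HL}) is the case $\xi_t=-\alpha t$.
Put $\psi(s)=\log\bE[e^{s\xi_1}]$ and $\bar\pi(r)=\pi(r,\infty)$.
We keep the three hypotheses of \cite{HL14}: $\pi$ has unbounded support, the mean is finite ($\psi(1)<\infty$),
and the process is critical or subcritical ($\bE[\xi_1]\leq0$).
The mean $xe^{t\psi(1)}$ may nevertheless grow. In that case we write $\kappa$ for the largest zero of $\psi$ in $[0,1)$.

The closest results that we know in random environments concern other functionals.
For the conditioning on survival in a Brownian environment, see Palau and Pardo \cite{PP17}.
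In discrete time, tails of the total progeny and of the width were studied by Kesten, Kozlov and Spitzer \cite{KKS75}
and by Afanasyev \cite{A99,A01}, under stronger assumptions on the offspring laws.
We borrow from this literature the idea of stopping the process at a high level and then replacing it by its conditional mean.

Section \ref{s:mj} deals with the distribution of $\Delta$.
Call $\xi$ \emph{arithmetic with span $d$} if $d>0$ is the largest number such that $\xi$ takes its values in $d\mathbb Z$.
Call $(\Phi,\xi)$ \emph{exceptional} if
\begin{equation}\label{exc}
\psi(1)>0,\qquad \kappa>0,\qquad \xi\text{ is arithmetic},\qquad \int_0^1\frac{\Phi(\lambda)^2}{\lambda^3}\,d\lambda<\infty .
\end{equation}
If $\psi(1)>0$ and the pair is not exceptional, Theorem \ref{tail} gives
\[
\bP_x[\Delta>r]\sim Q_0\,\frac{h(x)}{h(1/\bar\pi(r))},
\]
where $Q_0$ is an explicit constant and $h$ is a concave harmonic function, regularly varying with index $\kappa$.
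For $\kappa>0$ we also determine the slowly varying factor of $h$.

Section \ref{s:LC} contains our main results, Theorems \ref{main} and \ref{mainexc}.
If $\psi(1)\leq0$, then (\ref{HL}) remains true.
If $\psi(1)>0$ and the pair is not exceptional, then
\[
\lim_{r\to\infty}\bE_x[F\,|\,\Delta>r]=\frac1{h(x)}\bE_x[h(X_t)F].
\]
For an exceptional pair, a local limit exists if and only if
\begin{equation}\label{phase}
\log\frac1{\bar\pi(r)}+\frac1{\psi'(\kappa)}\int_{\bar\pi(r)}^1\frac{\Phi(\lambda)}{\lambda^2}\,d\lambda
\quad\text{converges modulo $d$ as $r\to\infty$.}
\end{equation}
These three cases settle the tail version. Proposition \ref{infmean} shows that the hypothesis of finite mean cannot be dropped.
The density version has the same limits when $\psi(1)\leq0$ or $\xi$ is not arithmetic, with no condition on the atoms of $\pi$.
When $\psi(1)>0$ and $\xi$ is not arithmetic, large width and large total mass also lead to the $h$-transform,
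see Propositions \ref{width} and \ref{mass}.

Two questions are not answered here. One is the density version for exceptional pairs and for centered arithmetic environments.
The other is the conditioning of large width or large total mass when $\psi(1)\leq0$.
We start, in Section \ref{s:preli}, with the model and the tools needed later.

\section{Preliminaries}\label{s:preli}

The letter $C$ denotes finite positive constants that may change from line to line.
We write $f\asymp g$ if $C^{-1}\leq f/g\leq C$ near infinity.

\subsection{CB processes in L\'evy environments}\label{ss:cb}

Let
\[
\Phi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\theta}-1+\lambda\theta)\,\pi(d\theta),
\]
where $\beta\geq0$ and $\int(\theta\wedge\theta^2)\pi(d\theta)<\infty$, and put $m(r)=\int_{(r,\infty)}\theta\,\pi(d\theta)$.
A linear term of the mechanism is counted as a drift of the environment.
Take a L\'evy process $\xi$ started from $0$, a Brownian motion $W$, and a Poisson random measure $N$ with intensity $ds\,\pi(d\theta)\,dy$, all independent.
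Let $Z$ be the L\'evy process whose stochastic exponential is $e^\xi$, and consider
\begin{equation}\label{SDE}
X_t=x+\int_0^tX_{s-}\,dZ_s+\int_0^t\sqrt{2\beta X_s}\,dW_s+\int_0^t\!\int_0^\infty\!\int_0^{X_{s-}}\theta\,\tilde N(ds,d\theta,dy).
\end{equation}
The following facts are from \cite{HLX18,PP18,BPS21}.
The equation has a pathwise unique nonnegative solution, which is strong Markov, does not explode, and is absorbed at $0$.
Given $\xi$, it is a time-inhomogeneous Markov process with the branching property, and $X_te^{-\xi_t}$ is a martingale. Moreover,
\begin{equation}\label{ODE}
\bE_x[e^{-\lambda X_t}|\xi]=e^{-xw(0)},\quad\text{where }w'(s)=e^{\xi_s}\Phi(e^{-\xi_s}w(s)),\ w(t)=\lambda e^{\xi_t}.
\end{equation}

Let $(\cF_t)$ be the filtration of the pair $(X,\xi)$.
The \emph{reproduction jumps} are the jumps of the last term of (\ref{SDE}), and $\Delta$ is their supremum.
The total mass is $\sigma=\int_0^\infty X_s\,ds$.

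\begin{assumption}\label{H0}
The support of $\pi$ is unbounded, and $\bE[\xi_1]$ exists in $[-\infty,0]$.
\end{assumption}

\begin{assumption}\label{H1}
$\psi(1)<\infty$.
\end{assumption}

Both assumptions are in force throughout, except that Proposition \ref{infmean} drops the second.
Lemmas \ref{LLN}, \ref{finite} and \ref{scale} and Section \ref{ss:cond} use only the first.

The exponent $\psi$ extends holomorphically to $0<\operatorname{Re}s<1$.
If $\xi$ has Gaussian variance $\varsigma^2$ and L\'evy measure $\nu$, the generator of $X$ is
\begin{align*}
\cL f(y)&=\cA f(y)+\beta yf''(y)+y\int[f(y+\theta)-f(y)-\theta f'(y)]\,\pi(d\theta),\\
\cA f(y)&=\psi(1)yf'(y)+\frac{\varsigma^2}2y^2f''(y)+\int[f(ye^z)-f(y)-(e^z-1)yf'(y)]\,\nu(dz).
\end{align*}
Note that $\cA y^s=\psi(s)y^s$. Jensen's inequality given $\xi$ yields
\begin{equation}\label{mom}
\bE_x[X_t^\delta]\leq x^\delta e^{t\psi(\delta)},\qquad 0<\delta\leq1,
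\end{equation}
with equality for $\delta=1$. With the convention $X_\infty=0$, put
\[
T_a=\inf\{t:X_t>a\},\qquad q(x,a)=\bP_x[T_a<\infty],\qquad J(x,a)=\bE_x\int_0^{T_a}X_s\,ds .
\]

Suppose that $\psi(1)>0$. Then $\psi$ is strictly convex, and its real zeros are $0$ and $\kappa$.
If $\kappa=0$, then $\xi$ is centered and oscillates.
If $\kappa>0$, then $\psi(\kappa/2)<0$ and $\mu:=\psi'(\kappa)\in(0,\infty)$. In this case $X^\kappa$ is a supermartingale by (\ref{mom}), so
\begin{equation}\label{qk}
q(x,a)\leq(x/a)^\kappa .
\end{equation}
For arithmetic $\xi$ with span $d$, let $\omega$ be the least positive number with $e^{i\omega d}=1$, and put $s_j=\kappa+ij\omega$ for $j\in\mathbb Z$.
Then $\psi(s_j+z)=\psi(\kappa+z)$. For nonarithmetic $\xi$, only the index $j=0$ and $s_0=\kappa$ are used.

\begin{lem}\label{LLN}
As $y\to\infty$, almost surely $\sup_{s\leq t}\bE_y[\,|X_s/y-e^{\xi_s}|\,|\,\xi]\to0$.
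Also $\sup_{s\leq t}|X_s/y-e^{\xi_s}|\to0$ in $\bP_y$-probability.
\end{lem}

\begin{proof}
Given $\xi$, the process is the sum of $\lfloor y\rfloor$ independent copies started from $1$ and one started from $y-\lfloor y\rfloor$.
Apply the law of large numbers in $L^1$ at time $t$. Then use the martingale property of $Xe^{-\xi}$ and Doob's inequality.
\end{proof}

\subsection{Truncated processes}\label{ss:trunc}

Let $B$ be $(r,\infty)$ or $[r,\infty)$, and let $\tau=\tau_B$ be the time of the first reproduction jump with size in $B$. By compensation,
\begin{equation}\label{comp}
\bP_x[\tau\leq t\,|\,\xi]=\pi(B)\int_0^t\bE_x[X_s;\tau>s\,|\,\xi]\,ds .
\end{equation}
Since $T_a\leq\tau_{(a,\infty)}$, it follows that $J(x,a)\leq1/\bar\pi(a)$.

We use the truncation of \cite[Theorem 3.1]{HL14}.
Let $X^B$ solve (\ref{SDE}) with $N$ restricted to $\theta\notin B$ and with the environment $\xi_t-t\int_B\theta\,\pi(d\theta)$.
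Then $X=X^B$ before $\tau$, and the atoms of $N$ with $\theta\in B$ are independent of $(X^B,\xi)$.
Hence, for a functional $F\geq0$ of the path up to time $t$,
\begin{equation}\label{trunc}
\bE_x[F(X);\tau>t\,|\,\xi]=\bE_x\Big[F(X^B)\exp\Big(-\pi(B)\int_0^tX^B_s\,ds\Big)\Big|\,\xi\Big].
\end{equation}
By the branching property of $X^B$, there are $u=u(t,\lambda,\xi)\geq0$ and $n_r=n_r(\xi)\geq0$ such that, for all $y>0$,
\begin{equation}\label{expo}
\bE_y[e^{-\lambda X_t};\tau>t\,|\,\xi]=e^{-yu},\qquad \bP_y[\Delta\leq r]=\bE[e^{-yn_r}].
\end{equation}
The environment of $X^B$ has negative mean, so $\int_0^\infty\bE_y[X_s^B|\xi]\,ds<\infty$ a.s. Therefore $n_r<\infty$ a.s.

\begin{lem}\label{finite}
Almost surely $\Delta<\infty$ and $\sigma<\infty$, and $\Delta$ is attained whenever it is positive.
\end{lem}

\begin{proof}
By (\ref{expo}), $v(y)=\bP_y[\Delta=\infty]$ is nondecreasing and $v(1)<1$.
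L\'evy's zero-one law gives $v(X_n)\to\one\{\Delta=\infty\}$.
Next, $\liminf_nX_n=0$. This is classical if $\xi\equiv0$; otherwise it holds because $Xe^{-\xi}$ converges and $\liminf_n\xi_n=-\infty$.
So $\Delta<\infty$. The number of reproduction jumps above $r$ has compensator $\bar\pi(r)\int_0^tX_s\,ds$,
so it is a.s. finite exactly on $\{\sigma<\infty\}$. This gives the other two claims.
\end{proof}

\subsection{The conditioned processes}\label{ss:cond}

In the tail version, let $B=(r,\infty)$, $\varphi_r\equiv1$ and $\bP_x^r=\bP_x[\,\cdot\,|\Delta>r]$.
In the density version, let $B=[r,\infty)$ and
\[
\varphi_r(y)=\bP_{r+y}[\Delta\leq r]/\bP_r[\Delta\leq r].
\]
To define $\bP^r_x$ in this version, consider the finite measure
\begin{equation}\label{Nr}
\mathbf N_r[\Psi]=\int_0^\infty\bE_x\Big[X_s\one\{\tau>s\}\,\bE'_{X_s+r}\big[\Psi\big((X,\xi)\oplus_s(X',\xi')\big);\Delta'\leq r\big]\Big]ds .
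\end{equation}
Here the concatenated path follows $(X,\xi)$ before time $s$, and $(X',\xi_s+\xi')$ afterwards.
Decompose at the first jump of size $\Delta$. The strong Markov property and the compensation formula give
$\bE_x[\Psi;\Delta\in dr]=\mathbf N_r[\Psi]\,\pi(dr)$ on $(0,\infty)$.
Thus $\bP_x^r=\mathbf N_r/\mathbf N_r[1]$ is a conditional law given $\Delta=r$.
It is defined for every $r>0$, and is the elementary one at atoms of $\pi$.

In both versions put
\[
f_r(y)=\bE_y\int_0^\tau X_s\varphi_r(X_s)\,ds\leq1/\pi(B).
\]
In the tail version $f_r(y)=\bP_y[\Delta>r]/\bar\pi(r)$, which is increasing and concave by (\ref{expo}).
In both versions the Markov property gives, for bounded $\cF_t$-measurable $F$,
\begin{equation}\label{dens}
\bE_x^r[F;\tau>t]=\bE_x[Ff_r(X_t);\tau>t]/f_r(x).
\end{equation}
By (\ref{expo}), $\varphi_r$ is the Laplace transform of a probability measure.
Since $e^{-rn_r}$ and $e^{-yn_r}$ are positively correlated, $\bP_y[\Delta\leq r]\leq\varphi_r(y)\leq1$. So $\varphi_r\to1$ pointwise.
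Differentiating (\ref{expo}) in $\lambda$ gives
\[
\bE_y[X_te^{-\lambda X_t};\tau>t\,|\,\xi]=y\,e^{-yu}\,\partial_\lambda u .
\]
Hence $f_r(y)/y$ is a mixture of decreasing exponentials, so it is nonincreasing and convex.

\subsection{Exponential functionals}\label{ss:exp}

Put $I=\int_0^\infty e^{\xi_t}dt\in(0,\infty]$ and $G(y)=\bE[1-e^{-yI}]$ for $y>0$, with $G(0)=0$.

\begin{lem}\label{scale}
Let $p=\bar\pi(r)$. Then $\bP_{y/p}[\Delta>r]\leq G(y)$, and $\bP_{y/p}[\Delta>r]\to G(y)$ as $r\to\infty$, locally uniformly in $y>0$.
The same holds for $\bE_{y/p}[1-e^{-p\sigma}]$ as $p\to0$.
\end{lem}

\begin{proof}
The upper bounds follow from (\ref{trunc}) and Jensen's inequality given $\xi$.
Let $z(t)=\bP_{y/p}[\tau>t|\xi]$. By (\ref{comp}) and Lemma \ref{LLN},
$1-z(t)=\int_0^tye^{\xi_s}z(s)\,ds+o(1)$, locally uniformly in $t$.
Gronwall's lemma gives $z(t)\to\exp(-y\int_0^te^{\xi_s}ds)$, and letting $t\to\infty$ gives the lower bound.
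For $\sigma$ the lower bound is immediate from Lemma \ref{LLN}.
The convergence is locally uniform because the functions are monotone and $G$ is continuous on $(0,\infty)$.
\end{proof}

If $\psi(1)>0$ and $\kappa=0$, then $I=\infty$ and $G=1$ on $(0,\infty)$. We then set $Q\equiv Q_0=1$.
For $\kappa>0$ we need a form of the Kesten--Goldie estimate, see \cite{G91}.

\begin{lem}\label{renewal}
Assume that $\psi(1)>0$ and $\kappa>0$. Then $G(y)=y^\kappa(Q(\log y)+o(1))$ as $y\to0$, where
\[
Q(z)=\sum_jQ_je^{ij\omega z},\qquad Q_j=\frac1\mu\,\Gamma(1-s_j)\,\bE[I^{s_j-1}],
\]
so that $Q\equiv Q_0$ for nonarithmetic $\xi$. Moreover $Q>0$, $\sum_j|Q_j|<\infty$, and no $Q_j$ vanishes.
\end{lem}

\begin{proof}
Patie and Savov \cite{PS18} showed that, when $I<\infty$ a.s., $\bE[I^{s-1}]$ is finite for $0<\operatorname{Re}s<1$
and is a positive multiple of $\Gamma(s)W_-(1-s)/W_+(s)$.
Here $W_\pm$ are Bernstein-gamma functions, which are holomorphic and zero-free in the open right half-plane.
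So $Q_j\neq0$. The series converges absolutely because $\Gamma$ decays exponentially on vertical lines.

Put $k(z)=e^{(1-\kappa)z}\bE[\exp(-e^zI)]$. This function is continuous and positive.
It decays exponentially at both ends, since $\bE[I^{\kappa/2-1}]<\infty$.
From $1-e^{-yI}=\int_0^\infty ye^{\xi_t}\exp(-y\int_t^\infty e^{\xi_s}ds)\,dt$ we get
\[
y^{-\kappa}G(y)=\int k(\log y+z)\,U(dz),\qquad U(dz)=\int_0^\infty\bE[e^{\kappa\xi_t};\xi_t\in dz]\,dt .
\]
Now $U$ is the potential measure of a L\'evy process with mean $\mu$.
Apply the renewal theorem on the line \cite[Chapter XI]{F71} to this process sampled at Poisson times.
It gives the claim with $Q=\mu^{-1}\int k$ in the nonarithmetic case, and $Q(z)=(d/\mu)\sum_nk(z+nd)$ in the arithmetic case.
The Fourier coefficients are $\mu^{-1}\int_0^\infty y^{-s_j}\bE[e^{-yI}]\,dy=Q_j$.
\end{proof}

\section{The maximal jump}\label{s:mj}

By (\ref{dens}), local convergence is governed by the ratios $f_r(y)/f_r(x)$. In this section we find their limits and the tail of $\Delta$.

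\subsection{Harmonic functions}\label{ss:harm}

Let $\cH$ be the set of functions $g\geq0$ on $[0,\infty)$ such that $g(0)=0$, the function $g(y)/y$ is nonincreasing and convex on $(0,\infty)$, and
\begin{equation}\label{exit}
g(x)=\bE_x[g(X_{T_a})]\qquad\text{for all }a\geq1\text{ and }x\leq a .
\end{equation}

\begin{lem}\label{compact}
Assume that $\psi(1)\geq0$.

\textup{(a)} $\bE_x[X_{T_a}]=x+\psi(1)J(x,a)$.

\textup{(b)} Every $g\in\cH$ satisfies $\bE_x[g(X_t)]=g(x)$.

\textup{(c)} In both versions, $f_r(y)\leq C(1+y)f_r(1)$ for all $y$ and all large $r$.
Every sequence $r\to\infty$ has a subsequence along which $f_r/f_r(1)$ converges pointwise to some $g\in\cH$, and $g>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
(a) Optional stopping gives $\bE_x[X_{t\wedge T_a}]=x+\psi(1)\bE_x\int_0^{t\wedge T_a}X_s\,ds$.
Since $J(x,a)<\infty$, the term $\bE_x[X_t;t<T_a]$ tends to $0$ along some sequence $t\to\infty$.

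(b) By (\ref{exit}) and the Markov property, $g(x)=\bE_x[g(X_{t\wedge T_a})]$ for $a\geq x\vee1$.
As $X$ is a submartingale, $\bE_x[g(X_{T_a});T_a\leq t]\leq g(1)\bE_x[X_t;T_a\leq t]$, which tends to $0$ as $a\to\infty$.

(c) We have $\bE_1[\sigma]=\infty$, so $f_r(1)\to\infty$ by Fatou's lemma. The strong Markov property gives
\begin{equation}\label{fexit}
0\leq f_r(x)-\bE_x[f_r(X_{T_a});T_a<\tau]\leq J(x,a)\leq1/\bar\pi(a).
\end{equation}
For $y\geq1$ we have $f_r(y)\leq yf_r(1)$. For $y\leq1$ the bound then follows from (a) and (\ref{fexit}) with $a=1$.
Helly's theorem, applied to $f_r(y)/(yf_r(1))$, gives a subsequential limit $g$.
Dominated convergence in (\ref{fexit}) gives (\ref{exit}).
Finally $g(y)\geq y$ for $y\leq1$, and $1=g(1)\leq\bE_1[X_{T_a}]\,g(a)/a$ for $a\geq1$.
\end{proof}

\begin{prop}\label{linear}
Assume that $\psi(1)\leq0$. Then $f_r(y)/f_r(1)\to y$ in both versions. If $\psi(1)<0$, then $f_r(y)\to y/|\psi(1)|$.
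\end{prop}

\begin{proof}
If $\psi(1)<0$, then $f_r(y)\to\bE_y[\sigma]=y/|\psi(1)|$ by dominated convergence.
If $\psi(1)=0$ and $g\in\cH$, then for $a\geq x\vee1$,
\[
g(x)=\bE_x[g(X_{T_a})]\leq\frac{g(a)}a\bE_x[X_{T_a}]=\frac{g(a)}ax\leq g(x).
\]
So $g$ is linear, and Lemma \ref{compact}(c) applies.
\end{proof}

For the rest of this section we assume that $\psi(1)>0$.
Fix one subsequential limit $g_*\in\cH$ in the tail version. It is nondecreasing, and $g_*(1)=1$. Put $Y_a=X_{T_a}/a$.
The growth of the mean makes this overshoot uniformly integrable, however heavy the jumps are.

\begin{lem}\label{over}
There are a constant $C$ and a function $\eps(K)\to0$ such that, for $a\geq1$, $0<x\leq a$ and $K\geq2$, with $q=q(x,a)$,
\[
J(x,a)\leq Caq,\qquad \bE_x[Y_a]\leq Cq,\qquad \bE_x[Y_a;Y_a>K]\leq C\eps(K)q,
\]
and $g_*(a)q\leq g_*(x)\leq Cg_*(a)q$.
\end{lem}

\begin{proof}
If $Y_a>K$, the level is crossed from some $y\leq a$ in one of two ways.
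Either there is a reproduction jump $\theta>(K-1)a$, and then $y+\theta\leq2\theta$, or $\xi$ has a jump $z>\log K$. By compensation,
\[
\bE_x[X_{T_a};Y_a>K]\leq\eps(K)J(x,a),\qquad \eps(K)=2m(K-1)+\int_{z>\log K}e^z\nu(dz).
\]
Choose $K_0$ with $\eps(K_0)\leq\psi(1)/2$. By Lemma \ref{compact}(a),
\[
\psi(1)J(x,a)\leq\bE_x[X_{T_a}]\leq K_0aq+\psi(1)J(x,a)/2 .
\]
As $J(x,a)<\infty$, the first three bounds follow.
For the last claim use (\ref{exit}), and note that $g_*(a)\leq g_*(X_{T_a})\leq g_*(a)Y_a$ on $\{T_a<\infty\}$.
\end{proof}

In particular, if $|\phi_k(y)|\leq Cy$ and $\phi_k\to0$ locally uniformly on $[1,\infty)$, then
\begin{equation}\label{transfer}
\sup_{a\geq x\vee1}\ \frac{\bE_x[\,|\phi_k(Y_a)|;T_a<\infty]}{q(x,a)}\longrightarrow0 .
\end{equation}

\subsection{The first passage above a high level}\label{ss:pass}

Suppose first that $\kappa>0$. Put $\gamma(y)=y\Phi(1/y)$, which tends to $0$ as $y\to\infty$.
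At level $y$, reproduction acts on $\log X$ roughly as a drift $-\gamma(y)$.
We therefore let the zeros of $\psi$ depend on the level. This is the classical method of asymptotic integration;
for its use with asymptotically homogeneous Markov chains, see \cite{DKW19}.

Since $\psi'(s_j)=\mu\neq0$, the equation $\psi(S)=\gamma S$ has a holomorphic solution $S_j(\gamma)$ near $\gamma=0$, with
\begin{equation}\label{Sj}
S_j(\gamma)=s_j+\frac{s_j}\mu\gamma+\Big(\frac{s_j}{\mu^2}-\frac{\psi''(\kappa)s_j^2}{2\mu^3}\Big)\gamma^2+O(\gamma^3).
\end{equation}
Let $b=(1+\kappa)/2$. Choose $y_j\geq1$ such that $S_j(\gamma(y))$ is defined, with real part in $[\kappa/2,b]$, for $y\geq y_j$.
Let $V_j$ be a $C^2$ function on $[0,\infty)$, real if $j=0$, which vanishes near $0$ and satisfies
\begin{equation}\label{Vj}
V_j(y)=\exp\int_{y_j}^yS_j(\gamma(z))\,\frac{dz}z,\qquad y\geq y_j .
\end{equation}
Then $|V_j(ay)/V_j(a)|\leq y^b$ for $a\geq y_j$ and $y\geq1$, and this ratio tends to $y^{s_j}$ locally uniformly as $a\to\infty$.

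\begin{lem}\label{WKB}
Assume that $\kappa>0$ and fix $j$. For $a\geq x$,
\begin{equation}\label{Dynkin}
\bE_x[V_j(X_{T_a})]=V_j(x)+\bE_x\int_0^{T_a}\cL V_j(X_t)\,dt .
\end{equation}
There are $C$, $n_0$ and a summable sequence $\eps_n\geq0$, not depending on $x$ or $a$, such that
\begin{equation}\label{error}
\bE_x\int_0^{T_a}|\cL V_j(X_t)|\,dt\leq Cx^{\kappa/2}+\sum_{n_0\leq n<\log a}\eps_n|V_j(e^n)|\Big(1\wedge\frac{g_*(x)}{g_*(e^n)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $V=V_j$, $s(y)=S_j(\gamma(y))$ and $D_n=[e^n,e^{n+1}]$. Put $\eta(y)=0$ for $y<1$, and
\[
\eta(y)=\frac1y+y\int\big[(\theta/y)^2\wedge(\theta/y)^b\big]\pi(d\theta),\qquad y\geq1 .
\]
Since $b<1$, Fubini's theorem gives $\int_1^\infty\eta(y)\,dy/y\leq1+C\int(\theta\wedge\theta^2)\pi(d\theta)<\infty$.
On $[1,\infty)$, the function $\eta$ changes by at most a factor $e$ when $y$ does. Hence
\begin{equation}\label{eta}
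\sup_{w\in\mathbb R}\ \sum_n\ \sup_{y\in D_n}\eta(ye^w)<\infty .
\end{equation}
The formula for $\Phi$ shows that $\gamma(y)-m(y)$ and $y\gamma'(y)$ are $O(\eta(y))$. So $ys'(y)=O(\eta(y))$.

Let $y\geq ey_j$. We have $yV'=sV$ and $y^2V''=(s^2-s+ys')V$. Splitting the $\pi$-integral at $\theta=y$, we get
\[
\frac{\cL V(y)-\cA V(y)}{V(y)}=-s(y)m(y)+O(\eta(y))=-\psi(s(y))+O(\eta(y)).
\]
On the other hand,
\[
\frac{\cA V(y)}{V(y)}-\psi(s(y))=\frac{\varsigma^2}2ys'(y)+\int\Big[\frac{V(ye^z)}{V(y)}-e^{s(y)z}\Big]\nu(dz).
\]
If $ye^z<y_j$, then $z<-1$ and the integrand is $O(y^{-\kappa/2})$.
Otherwise $V(ye^z)/V(y)=\exp\int_0^zs(ye^w)\,dw$, and the modulus of the integrand is at most
\[
C\,(e^{bz}\vee e^{\kappa z/2})\,|z|\,\Big|\int_0^z\eta(ye^w)\,dw\Big| .
\]
We have $\int z^2(e^{bz}\vee e^{\kappa z/2})\,\nu(dz)<\infty$ by Assumption \ref{H1}.
With (\ref{eta}), this shows that $\sup_{D_n}|\cL V|/|V(e^n)|$ is summable over $n\geq n_0$, where $n_0$ is an integer with $e^{n_0}\geq ey_j$.

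Since $V$ vanishes near $0$ and $|V(y)|\leq Cy$, we have $|\cL V(y)|\leq Cy\leq Cy^{\kappa/2}$ on $[0,e^{n_0}]$.
By (\ref{mom}), this range contributes at most $Cx^{\kappa/2}$ to (\ref{error}).
By Lemma \ref{over}, the process hits $D_n$ with probability at most $C(1\wedge g_*(x)/g_*(e^n))$.
Starting from a point of $D_n$, the expected time it spends there is at most $\int_0^\infty e^{\kappa/2}e^{t\psi(\kappa/2)}dt$, again by (\ref{mom}).
This proves (\ref{error}).

By It\^o's formula, $V(X_{t\wedge T_a})-\int_0^{t\wedge T_a}\cL V(X_u)\,du$ is a local martingale.
It is dominated by $C_a(1+t+X_{T_a})$, so it is a martingale.
Finally $\bE_x[|V(X_t)|;t<T_a]\leq C_a\bE_x[X_t^{\kappa/2}]\to0$ as $t\to\infty$, which gives (\ref{Dynkin}).
\end{proof}

From now on let $V=V_0$ if $\kappa>0$, and $V=g_*$ if $\kappa=0$. For a function $\phi(y)$ on $[1,\infty)$ write
\[
\bM_{x,a}[\phi]=V(a)\,\bE_x[\phi(Y_a);T_a<\infty].
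\]
For $\kappa>0$ define the \emph{phase}
\[
\vartheta(y)=\log y+\frac1\mu\int_1^y\gamma(z)\,\frac{dz}z .
\]
The quantity in (\ref{phase}) is $\vartheta(1/\bar\pi(r))$, and the integral in (\ref{exc}) is $\int_1^\infty\gamma(z)^2dz/z$.

\begin{prop}\label{passage}
The function $V$ is regularly varying with index $\kappa$, and $V\asymp g_*$. For $x>0$ the limit
\[
h(x)=\lim_{a\to\infty}\bM_{x,a}[y^\kappa]
\]
exists in $(0,\infty)$, and $h(x)\sim V(x)$ as $x\to\infty$. We set $h(0)=0$.
Suppose further that $\kappa>0$, that $\xi$ is arithmetic, and that $j\neq0$.

\textup{(a)} If $(\Phi,\xi)$ is not exceptional, then $\bM_{x,a}[y^{s_j}]\to0$ as $a\to\infty$.

\textup{(b)} If it is exceptional, then $h_j(x)=\lim_{a\to\infty}e^{ij\omega\vartheta(a)}\bM_{x,a}[y^{s_j}]$ exists, and
$h_j(x)=V(x)(e^{ij\omega\vartheta(x)}+o(1))$ as $x\to\infty$.
\end{prop}

\begin{proof}
Let $\kappa=0$. As $\xi$ oscillates, Lemma \ref{LLN} gives $q(ay,a)\to1$ for $0<y<1$.
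Since $q(ay,a)\leq g_*(ay)/g_*(a)\leq1$, the function $g_*$ is slowly varying.
By (\ref{exit}) and (\ref{transfer}), $\bM_{x,a}[1]\to g_*(x)$.

Let $\kappa>0$. Regular variation is clear from (\ref{Vj}). Put $\rho=V/g_*$. For $a\geq x\vee y_0$, Lemma \ref{over} gives
\begin{equation}\label{twosided}
C^{-1}\rho(a)g_*(x)\leq\bE_x[V(X_{T_a})]\leq C\rho(a)g_*(x).
\end{equation}
With $x=1$, Lemma \ref{WKB} yields $\rho(e^l)\leq C+C\sum_{n_0\leq n<l}\eps_n\rho(e^n)$ for integers $l\geq n_0$.
By the discrete Gronwall inequality, $\rho$ is bounded near infinity.
So the series in (\ref{error}) converges, and $\tilde h(x)=\lim_a\bE_x[V(X_{T_a})]$ exists. It satisfies
\begin{equation}\label{hV}
|\tilde h(x)-V(x)|\leq Cx^{\kappa/2}+\sum_{n\geq n_0}\eps_n\big(V(e^n)\wedge\rho(e^n)g_*(x)\big).
\end{equation}
By dominated convergence the right side is $o(g_*(x))$ as $x\to\infty$.

Suppose that $\liminf\rho=0$. Then $\tilde h\equiv0$ by (\ref{twosided}), and so $\rho\to0$ by (\ref{hV}).
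Hence there are arbitrarily large $x=e^l$ with $\rho(e^n)\leq\rho(x)$ for all $n\geq l$. For these $x$, (\ref{hV}) gives
\[
V(x)\leq Cx^{\kappa/2}+\sum_{n\geq n_0}\eps_n\big(V(e^n)\wedge V(x)\big)=o(V(x)),
\]
which is absurd. Thus $V\asymp g_*$, and consequently $\tilde h>0$ and $\tilde h\sim V$.
In particular $V(a)q(x,a)$ is bounded in $a$, so (\ref{transfer}) gives, for every $j$,
\begin{equation}\label{Mj}
\bM_{x,a}[y^{s_j}]=\frac{V(a)}{V_j(a)}\,\bE_x[V_j(X_{T_a})]+o(1).
\end{equation}
Taking $j=0$ shows that $h=\tilde h$.

Now let $j\neq0$. By (\ref{Sj}),
\[
S_j(\gamma)-S_0(\gamma)=ij\omega\Big(1+\frac\gamma\mu\Big)+c_j\gamma^2+O(\gamma^3),
\qquad \operatorname{Re}c_j=\frac{\psi''(\kappa)j^2\omega^2}{2\mu^3}>0 .
\]
If $\int^\infty\gamma(z)^2dz/z=\infty$, then $R=|V_j|/V$ eventually increases to infinity. By Lemma \ref{WKB} and dominated convergence,
\[
|\bE_x[V_j(X_{T_a})]|\leq C_x\Big(1+\sum_{n_0\leq n<\log a}\eps_nR(e^n)\Big)=o(R(a)),
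\]
where $n_0$ is taken large enough for both $V$ and $V_j$. So (a) follows from (\ref{Mj}).
If the integral converges, we may multiply $V_j$ by a nonzero constant so that $V_j(y)\sim V(y)e^{ij\omega\vartheta(y)}$.
The series in (\ref{error}) then converges. As in (\ref{hV}), $\lim_a\bE_x[V_j(X_{T_a})]$ exists and equals $V_j(x)+o(V(x))$.
So (b) also follows from (\ref{Mj}).
\end{proof}

The next result is what the density version requires.

\begin{prop}\label{unique}
Assume either that $\xi$ is not arithmetic, or that $\kappa>0$ and $(\Phi,\xi)$ is not exceptional.
Then every $g\in\cH$ is a multiple of $h$.
\end{prop}

\begin{proof}
By Lemma \ref{over} there is $K$ such that $\bP_1[1\leq Y_a\leq K]\geq q(1,a)/2$ for all $a\geq1$.
On this event $g(X_{T_a})\geq g(Ka)/K$, so (\ref{exit}) gives $g(Ka)\leq Cg(1)g_*(a)$.
Thus $g\leq Cg_*$ on $[K,\infty)$, and then everywhere by (\ref{exit}).

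Consider $g_a(y)=g(ay)/V(a)$ for large $a$. We have $g_a(y)\leq C(1\vee y)$.
If $\kappa>0$, then also $g_a(y)\leq Cq(ay,a)\leq Cy^\kappa$ for $y\leq1$, by Lemma \ref{over} and (\ref{qk}).
Since $g_a(y)/y$ is convex, $g_a$ converges locally uniformly on $(0,\infty)$ to some $g_\infty$ along a sequence $a\to\infty$.
Lemmas \ref{compact}(b) and \ref{LLN} give $g_\infty(y)=\bE[g_\infty(ye^{\xi_t})]$ for all $t$.

Deny's theorem \cite{D60} concerns a random walk on $\mathbb R$ or $d\mathbb Z$ whose steps lie in no proper closed subgroup.
It states that every nonnegative continuous harmonic function of the walk is a mixture of harmonic exponentials.
We apply it to $\xi$ sampled at Poisson times, on each coset of $d\mathbb Z$ if $\xi$ is arithmetic.
The only real zeros of $\psi$ are $0$ and $\kappa$, and for $\kappa>0$ the bound $Cy^\kappa$ excludes the first.
So $g_\infty(y)=y^\kappa R(\log y)$, where $R$ is constant in the nonarithmetic case, and continuous and $d$-periodic otherwise.
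By (\ref{exit}) and (\ref{transfer}), along our sequence,
\[
g(x)=\bM_{x,a}[g_a]=\bM_{x,a}[y^\kappa R(\log y)]+o(1).
\]
Approximate $R$ uniformly by trigonometric polynomials and use Proposition \ref{passage}.
The right side then tends to $h(x)$ times the mean of $R$.
\end{proof}

\subsection{The tail of the maximal jump}\label{ss:tail}

For an exceptional pair, put $h_0=h$ and
\[
H_z(x)=\sum_jQ_je^{-ij\omega z}h_j(x),\qquad z\in\mathbb R/d\mathbb Z .
\]
Since $|h_j|\leq h$, the series converges uniformly in $z$. By Proposition \ref{passage}(b),
$H_z(x)$ is the limit of $\bM_{x,a}[y^\kappa Q(\log y+\vartheta(a)-z)]$, so it is positive. The same proposition gives
\begin{equation}\label{Hz}
H_z(x)=V(x)\big(Q(\vartheta(x)-z)+o(1)\big),\qquad x\to\infty .
\end{equation}

\begin{theo}\label{tail}
Assume that $\psi(1)>0$. Let $x>0$, $p=\bar\pi(r)$ and $r\to\infty$. If $(\Phi,\xi)$ is not exceptional, then
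\[
\bP_x[\Delta>r]\sim Q_0\,\frac{h(x)}{h(1/p)},
\]
and $h$ is a nondecreasing concave element of $\cH$. If $(\Phi,\xi)$ is exceptional, then
\[
h(1/p)\,\bP_x[\Delta>r]=H_{\vartheta(1/p)}(x)+o(1).
\]
The same asymptotics hold for $\bE_x[1-e^{-p\sigma}]$ as $p\to0$.
\end{theo}

\begin{proof}
Fix $\eps\in(0,1)$ and let $a=\eps/p$.
By compensation and Lemma \ref{over}, a reproduction jump above $r$ occurs by time $T_a$ with probability at most $pJ(x,a)\leq C\eps q(x,a)$.
Hence
\[
0\leq\bP_x[\Delta>r]-\bE_x\big[\bP_{\eps Y_a/p}[\Delta>r];T_a<\infty\big]\leq C\eps q(x,a).
\]
The same bounds hold with $1-e^{-p\sigma}$ in place of $\one\{\Delta>r\}$, so the argument below covers both.
Multiply by $V(1/p)\sim\eps^{-\kappa}V(a)$. Lemma \ref{scale} and (\ref{transfer}) give
\[
V(1/p)\,\bP_x[\Delta>r]=\bM_{x,a}[\eps^{-\kappa}G(\eps y)]+O(\eps^{1-\kappa})+o(1),
\]
where the constant in the $O$-term does not depend on $\eps$.
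By Section \ref{ss:exp}, the functions $\eps^{-\kappa}G(\eps y)-y^\kappa Q(\log\eps y)$ are bounded by $Cy$ on $[1,\infty)$,
and tend to $0$ locally uniformly as $\eps\to0$. Using (\ref{transfer}) again,
\[
\lim_{\eps\to0}\ \limsup_{r\to\infty}\Big|V(1/p)\,\bP_x[\Delta>r]-\sum_jQ_j\eps^{ij\omega}\bM_{x,a}[y^{s_j}]\Big|=0,
\]
where only $j=0$ occurs if $\kappa=0$ or $\xi$ is not arithmetic.

Now apply Proposition \ref{passage}. In the nonexceptional case the sum tends to $Q_0h(x)$.
In the exceptional case it is $H_{\vartheta(1/p)}(x)+o(1)$, because $\vartheta(a)=\vartheta(1/p)+\log\eps+o(1)$.
Neither expression depends on $\eps$, and $V\sim h$, so the asymptotics follow.
In the nonexceptional case $h/h(1)$ is thus the limit of $f_r/f_r(1)$ in the tail version, which gives its stated properties.
\end{proof}

\begin{rem}
Let $\kappa>0$ and let the pair be nonexceptional. By (\ref{Vj}), Theorem \ref{tail} reads
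\[
\bP_x[\Delta>r]\sim\frac{\Gamma(1-\kappa)\bE[I^{\kappa-1}]}{\psi'(\kappa)}\,h(x)\,
\exp\Big(-\int_{y_0}^{1/\bar\pi(r)}\kappa(y)\,\frac{dy}y\Big),
\]
where $\kappa(y)$ is the positive root of $\psi(s)=s\,y\Phi(1/y)$. We have $\kappa(y)-\kappa\sim\kappa\gamma(y)/\mu$.
So the tail has the order of $\bar\pi(r)^\kappa$ exactly when $\int^\infty\gamma(y)\,dy/y<\infty$,
that is, when $\int^\infty\theta\log\theta\,\pi(d\theta)<\infty$.
\end{rem}

\section{Local convergence}\label{s:LC}

\subsection{Conditioning on large maximal jump}\label{ss:mj}

We say that \emph{a local limit exists} from $x$ if $\bE_x[Fe^{-\lambda X_t}|\Delta>r]$ converges as $r\to\infty$,
for all $t,\lambda>0$ and all bounded $\cF_t$-measurable $F$.
In the statements below, convergence is uniform over $\cF_t$-measurable $F$ with $|F|\leq1$.

\begin{lem}\label{ratio}
Suppose that, along some sequence $r\to\infty$, $f_r/f_r(1)$ converges pointwise to a function $g$ which is positive on $(0,\infty)$.
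Then the following hold along that sequence.

\textup{(a)} If $\psi(1)\geq0$, then $\bE_x^r[F]\to\bE_x[g(X_t)F]/g(x)$ in both versions.

\textup{(b)} For $\lambda>0$, we have $\bE_x^r[Fe^{-\lambda X_t}]\to\bE_x[g(X_t)Fe^{-\lambda X_t}]/g(x)$.
This holds in the tail version, even without Assumption \ref{H1}, and in the density version if $\psi(1)<0$.
\end{lem}

\begin{proof}
(a) By Lemma \ref{compact}(c), the density in (\ref{dens}) converges in $L^1$ to $g(X_t)/g(x)$.
This limit has mean one by Lemma \ref{compact}(b). So $\bP_x^r[\tau\leq t]\to0$, and the claim follows.

(b) In both cases $f_r(y)\leq C(1\vee y)f_r(1)$, so the contribution of $\{\tau>t\}$ converges to the stated limit.
By Lemma \ref{LLN}, $\delta_r=\sup_{y\geq r,\,s\leq t}\bE_y[e^{-\lambda X_s}]\to0$.
In the tail version, $\bE_x^r[e^{-\lambda X_t};\tau\leq t]\leq\delta_r$ by the strong Markov property at $\tau$.
In the density version, (\ref{Nr}) bounds this expectation by $\delta_r\bE_x[\sigma]/(f_r(x)\bP_r[\Delta\leq r])$.
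This tends to $0$ by Proposition \ref{linear}, because $\bP_r[\Delta>r]\leq r\bar\pi(r)/|\psi(1)|\to0$.
\end{proof}

\begin{theo}\label{main}
Assume that $(\Phi,\xi)$ is not exceptional. Let $x,t>0$ and $r\to\infty$.

\textup{(i)} If $\psi(1)<0$, then $\bE_x[Fe^{-\lambda X_t}|\Delta>r]\to\bE_x[X_tFe^{-\lambda X_t}]/x$ for every $\lambda>0$.

\textup{(ii)} If $\psi(1)=0$, then $\bE_x[F|\Delta>r]\to\bE_x[X_tF]/x$.

\textup{(iii)} If $\psi(1)>0$, then $\bE_x[F|\Delta>r]\to\bE_x[h(X_t)F]/h(x)$.

\noindent The same limits hold given $\Delta=r$, provided in \textup{(iii)} that $\kappa>0$ or that $\xi$ is not arithmetic.
\end{theo}

\begin{proof}
By Lemma \ref{ratio} it suffices to identify the limit of $f_r/f_r(1)$.
For (i) and (ii) this is Proposition \ref{linear}. For the tail version of (iii) it is Theorem \ref{tail}.
For the density version of (iii), combine Lemma \ref{compact}(c) with Proposition \ref{unique}.
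\end{proof}

To prove that a limit fails to exist, we need to know that different functions $g$ give different laws.

\begin{lem}\label{distinct}
Let $\xi$ be a compound Poisson process plus a nonpositive drift; Assumption \ref{H1} is not required.
Suppose that, in the tail version, $f_r/f_r(1)$ has two different subsequential limits $g$ and $\tilde g$.
Then no local limit exists, from any $x>0$.
\end{lem}

\begin{proof}
Both limits are nondecreasing and concave, hence positive and continuous on $(0,\infty)$.
If a local limit exists from $x$, Lemma \ref{ratio}(b) gives $g(X_t)/g(x)=\tilde g(X_t)/\tilde g(x)$ a.s. for each $t$.
By right continuity, this holds a.s. for all $t$ with $X_t>0$.
Until the first jump of $\xi$, which is an independent exponential time, $X$ is an ordinary critical or subcritical CB process.
Such a process jumps above any given $y>0$ with positive probability, and then tends to $0$ without negative jumps.
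So $X$ visits $y$ with positive probability. Thus $g/\tilde g$ is constant, and $g(1)=\tilde g(1)$ gives a contradiction.
\end{proof}

\begin{theo}\label{mainexc}
Assume that $(\Phi,\xi)$ is exceptional, and let $x>0$.
Along any sequence $r\to\infty$ such that $\vartheta(1/\bar\pi(r))\to z$ modulo $d$,
\[
\bE_x[F\,|\,\Delta>r]\to\bE_x[H_z(X_t)F]/H_z(x).
\]
A local limit exists from $x$ if and only if \textup{(\ref{phase})} holds.
\end{theo}

\begin{proof}
The first claim follows from Theorem \ref{tail} and Lemma \ref{ratio}(a). It shows that (\ref{phase}) is sufficient.
If (\ref{phase}) fails, the phase has two limit points $z\neq z'$ in $\mathbb R/d\mathbb Z$.
Suppose that $H_z=cH_{z'}$. Since $\vartheta$ is continuous and tends to infinity, (\ref{Hz}) gives $Q(\cdot-z)=cQ(\cdot-z')$.
Comparing Fourier coefficients, $Q_0\neq0$ forces $c=1$, and $Q_1\neq0$ then forces $z=z'$.
So $H_z$ and $H_{z'}$ are not proportional, and Lemma \ref{distinct} applies.
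\end{proof}

\begin{rem}
Condition (\ref{phase}) never holds if $\pi$ has no atoms.
For an example, let the population be doubled at rate $2$ and halved at rate $3$, so that $\kappa=\log_2(3/2)$.
With $\Phi(\lambda)=\lambda^c$ and $1<c<2$, there is no local limit.
With $\pi(d\theta)=\theta^{-2}(\log\theta)^{-1-c}\one\{\theta>e\}\,d\theta$ and $c>0$, we have $\gamma(y)\sim(\log y)^{-c}/c$.
In this case a local limit exists if and only if $c\leq1/2$.
\end{rem}

Without a finite mean, convergence can fail in nonarithmetic environments too.

\begin{prop}\label{infmean}
Assume that $\beta>0$ and that $\pi$ has no atoms.
There is a nonarithmetic $\xi$, with $\bE[\xi_1]<0$, $\bE[\xi_1^4]<\infty$ and $\psi(1)=\infty$, for which no local limit exists from any $x>0$.
\end{prop}

\begin{proof}
Let $\xi$ have drift $-1$ and jumps of size $z_k$ at rate $z_k^{-5}$, for $k\geq1$.
Let $G_k$ be the function $G$ of the environment that keeps only the sizes $z_1,\dots,z_k$.
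We choose inductively $z_1\geq2$ and $z_k\geq kz_{k-1}$ such that $G_{k-1}(e^{-z_k})\leq z_k^{-6}$.
This is possible because each truncated environment has a negative exponent at some $\delta\in(0,1)$.
Splitting its functional $I$ into unit time intervals gives $\bE[I^\delta]<\infty$, and so $G_{k-1}(y)=O(y^\delta)$.

Now $\bE[\xi_1]\leq-1/2$, $\bE[\xi_1^4]<\infty$ and $\psi(1)=\infty$. Let $\zeta$ be the extinction time of $X$.
From (\ref{ODE}) and $\Phi(\lambda)\geq\beta\lambda^2$ we get $\bP_x[\zeta>t|\xi]\leq x/(\beta\int_0^te^{-\xi_s}ds)$.
By Doob's inequality, $\xi\leq-t/8$ on $[t/2,t]$ outside an event of probability $O(t^{-2})$. Hence $\bE_x[\zeta]<\infty$, and
\[
g_c(x)=\bE_x\int_0^\infty G(cX_s)\,ds\in(0,\infty),\qquad c=1,2 .
\]

For large $k$ choose $r$ with $p=\bar\pi(r)=ce^{-z_k}$.
Distinguish whether or not $\xi$ has a jump of size at least $z_k$ before $\tau$. Compensation and the upper bound in Lemma \ref{scale} give
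\[
\bP_x[\Delta>r]\leq G_{k-1}(px)+z_k^{-5}g_c(x)+\bE_x[\zeta]\sum_{j>k}z_j^{-5}=z_k^{-5}(g_c(x)+o(1)).
\]
Here we used $G_{k-1}(px)\leq(1\vee cx)z_k^{-6}$, which holds by concavity. If $t_k$ is the time of the first jump of $\xi$ of size $z_k$, then
\[
\bP_x[\Delta>r]\geq z_k^{-5}\,\bE_x\int_0^{t_k}\bP_{cX_s/p}[\Delta>r]\,ds .
\]
Since $t_k\to\infty$ a.s., Lemma \ref{scale} and Fatou's lemma now give $z_k^5\bP_x[\Delta>r]\to g_c(x)$.

By Lemma \ref{distinct}, it remains to rule out $g_2=c'g_1$ for a constant $c'$.
We have $(g_c(x)-\bE_x[g_c(X_t)])/t\to G(cx)$ as $t\to0$, so this would give $G(2x)=c'G(x)$ for all $x$.
Letting $x\to\infty$ gives $c'=1$. This is impossible, because $I<\infty$ a.s. and so $G$ is strictly increasing.
\end{proof}

\subsection{Conditioning on large width}\label{ss:w}

Write $\sup X=\sup_{t\geq0}X_t$ and $S=\sup_{t\geq0}e^{\xi_t}$.
If $\psi(1)>0$, $\kappa>0$ and $\xi$ is not arithmetic, Cram\'er's estimate \cite{BD94} states that
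$u^\kappa\bP[S>u]\to c_0\in(0,\infty)$ as $u\to\infty$. For $\kappa=0$ put $c_0=1$.

\begin{prop}\label{width}
Assume that $\psi(1)>0$, and that $\kappa=0$ or $\xi$ is not arithmetic. As $r\to\infty$,
\[
\bP_x[\sup X>r]\sim c_0\frac{h(x)}{h(r)}\qquad\text{and}\qquad\bE_x[F\,|\sup X>r]\to\frac{\bE_x[h(X_t)F]}{h(x)} .
\]
\end{prop}

\begin{proof}
For $\kappa=0$ the first claim is part of Proposition \ref{passage}. Let $\kappa>0$.
By (\ref{mom}), the process started from $ry$ exceeds $r$ after time $t$ with probability at most $y^{\kappa/2}e^{t\psi(\kappa/2)}$.
With Lemma \ref{LLN}, this shows that all limit points of $q(ry,r)$ lie between $\bP[yS>1]$ and $\bP[yS\geq1]$.
Since $q(\cdot,r)$ is monotone, for each $K$ we get
\[
\lim_{\eps\to0}\ \limsup_{r\to\infty}\ \sup_{1\leq y\leq K}|\eps^{-\kappa}q(\eps ry,r)-c_0y^\kappa|=0 .
\]
Also $\eps^{-\kappa}q(\eps ry,r)\leq y^\kappa$ by (\ref{qk}). The strong Markov property at $T_{\eps r}$ gives
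\[
V(r)q(x,r)=(1+o(1))\,\bM_{x,\eps r}[\eps^{-\kappa}q(\eps ry,r)].
\]
The first claim now follows from Lemma \ref{over} and Proposition \ref{passage}.

For the second claim we argue as in \cite[Section 4.2]{HL14}.
The density of the conditioned law on $\cF_t$ is at least $q(X_t,r)/q(x,r)$, which tends to $h(X_t)/h(x)$.
This limit has mean one, so the densities converge to it in $L^1$.
\end{proof}

\subsection{Conditioning on large total mass}\label{ss:tm}

\begin{prop}\label{mass}
Assume that $\psi(1)>0$ and that $(\Phi,\xi)$ is not exceptional. As $r\to\infty$,
\[
\bP_x[\sigma>r]\sim\frac{Q_0}{\Gamma(1-\kappa)}\,\frac{h(x)}{h(r)}\qquad\text{and}\qquad
\bE_x[F\,|\,\sigma>r]\to\frac{\bE_x[h(X_t)F]}{h(x)} .
\]
\end{prop}

\begin{proof}
Theorem \ref{tail} gives $\bE_x[1-e^{-p\sigma}]\sim Q_0h(x)/h(1/p)$ as $p\to0$, and $h$ is regularly varying with index $\kappa\in[0,1)$.
The first claim is therefore Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT87}.
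Since $\bP_x[\sigma>r|\cF_t]\geq\bP_{X_t}[\sigma>r]$, the second follows as in Proposition \ref{width}.
\end{proof}

\end{document}
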